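\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Si}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathtt T}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\sy}{\mathsf y}
\newcommand{\tw}[1]{^{\langle #1\rangle}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[Homomorphisms into hooks]{All homomorphisms into hook Specht modules in quantum characteristic two}
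\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the graded dimension of the space of homomorphisms from any Specht module to any hook Specht module in quantum characteristic two, over every field. This completes the classification that Loubert obtained in quantum characteristic at least three. The answer is a closed formula in characteristic zero, and an explicit recursion on base $p$ digits in characteristic $p$. The same recursion gives the dimension of the fixed points of any Specht module of a symmetric group under any two-part Young subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$ of characteristic $p\ge0$, and let $H_d$ be the Iwahori--Hecke algebra of $\Si_d$ over $F$, with parameter $q$ and quantum characteristic $e$. Its Specht modules $S^\mu$, which for us are dual to those of James \cite{J}, are graded modules over a cyclotomic KLR algebra \cite{BK,BKW,KMR}. For $e\ge3$, Loubert \cite{Lo} determined $\Hom_{H_d}(S^\mu,S^\la)$ for all partitions $\mu$ and all hooks $\la$, and found that it has dimension at most one.

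For $e=2$, that is for $q=-1$, only special cases have been treated. In characteristic two, Murphy \cite{Mu} found the dimension of the endomorphism algebra of a hook Specht module, and Higgins \cite{Hi} extended this to two different hooks. The closest work to ours is that of Hudak \cite{Hu}. She studied when the space is nonzero for $\mu=(c,2^a,1^b)$ with $c$ even or $a=0$, and for two-part $\mu$ with $d$ odd, and she settled the case of a one-dimensional target. Here we determine the dimension and the grading for every $\mu$, every hook and every field.

The statement uses two families of polynomials. Put $[m]=1+z+\dots+z^m$, with $[m]=0$ for $m<0$, and write $\Phi\tw a$ for $\Phi(z^a)$. Call a pair $(a,b)$ of non-negative integers a \emph{James pair} if $\binom{a+t}{t}=0$ in $F$ for $1\le t\le b$.

\begin{Definition}\label{DPQ}
Let $\nu=(\nu_1,\dots,\nu_r)\in\Z^r$, $r\ge0$, and $m,s\in\Z$. The polynomials $P(\nu\,|\,m,s)$ and $Q(\nu\,|\,s)$ are zero if one of their arguments is negative. Otherwise they are given by the following rules, where $P(\nu):=P(\nu_1,\dots,\nu_{r-1}\,|\,\nu_r,\nu_r)$ and $P(\emptyset):=1$.
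\begin{enumerate}
\item[(R1)] If $r=0$ or $\min(m,s)=0$, then $P(\nu\,|\,m,s)=[m]P(\nu)$. If $r=0$ or $s=0$, then $Q(\nu\,|\,s)=P(\nu)$.
\item[(R2)] If (R1) does not apply and $p=0$, then $Q(\nu\,|\,s)=0$, while $P(\nu\,|\,m,s)$ is $z^m[\nu_1-m]$ for $r=1$ and $0$ for $r>1$.
\item[(R3)] Suppose that (R1) does not apply and $p>0$. Put $\nu_{r+1}=\min(m,s)$ for $P$, and $\nu_{r+1}=s$ for $Q$. Write $\nu_i+1=p(\bar\nu_i+1)+c_i$ with $0\le c_i<p$, and let $h$ be the least $i$ such that $c_i\ne p-1$ or $i=r$. Set
\begin{gather*}
c=c_h,\qquad \bar\nu=(\bar\nu_1,\dots,\bar\nu_h),\qquad \bar s=\fl{\nu_{h+1}/p},\\
\Sigma=\nu_{h+1}+\dots+\nu_r,\qquad L=p-1-c+\Sigma+m .
\end{gather*}
The polynomial is zero unless $(\nu_i,\nu_{i+1})$ is a James pair for all $h<i\le r$. In that case
\begin{align*}
Q(\nu\,|\,s)&=z^{(p-1)h+\Sigma}\,Q(\bar\nu\,|\,\bar s)\tw p,\\
P(\nu\,|\,m,s)&=z^{(p-1)(h-1)}\Big(\sum_{b=0}^{p-1}z^{c+b}P\big(\bar\nu\,\big|\,\fl{\tfrac{L-b}{p}},\bar s\big)\tw p\\
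&\qquad\qquad+\delta_{h,r}\,z^m[c-1-m]\,P(\bar\nu_1,\dots,\bar\nu_{r-1},\bar\nu_r+1)\tw p\Big).
\end{align*}
\end{enumerate}
\end{Definition}

The recursion terminates: (R1) shortens the sequence, and (R3) divides $|\nu|+m$ (or $|\nu|+s$, for $Q$) by at least $p$.

Now let $\mu=(\mu_1,\dots,\mu_N)$ be a partition of $d\ge1$ with $N$ nonzero parts, $o$ of which are odd. Let $n$ be the least element of $\{i\mid \mu_i\text{ is odd}\}\cup\{N-1\}$, and let $g\in\{n-1,n\}$ be the number of even parts among $\mu_1,\dots,\mu_n$. Put
\begin{equation}\label{EData}
\nu=\big(\fl{\tfrac{\mu_i-1}{2}}\big)_{1\le i\le n},\qquad
M=n-g+\mu_{n+1}+\dots+\mu_N,\qquad s=\fl{\tfrac{\mu_{n+1}}2}.
\end{equation}
We call $\mu$ \emph{admissible} if, for all $n<i<N$, the part $\mu_i$ is odd and $\big(\frac{\mu_i-1}{2},\fl{\frac{\mu_{i+1}}2}\big)$ is a James pair. Let $\eps=1$ if $d$ is even and $\eps=0$ if $d$ is odd.

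\vspace{2mm}
\noindent{\bf Main Theorem.}
{\em Let $e=2$, let $\mu$ be any partition of $d$, and put
$$\Phi_\mu=\sum_{k=0}^{d-1}\dim\Hom_{H_d}(S^\mu,S^{(d-k,1^k)})\,z^k .$$
If $\mu$ is not admissible then $\Phi_\mu=0$. If $\mu$ is admissible then
$$\Phi_\mu=z^g\,P\big(\nu\,\big|\,\fl{\tfrac{M-1}{2}},s\big)\tw2+\eps\,z^{g+M-1}\,Q(\nu\,|\,s)\tw2 .$$
Every homomorphism $S^\mu\to S^{(d-k,1^k)}$ is homogeneous of degree
$$\fl{\tfrac{o+g-k}{2}}+\fl{\tfrac g2}+\theta,$$
where $\theta=1$ if $d$ is even and $g,k$ are both odd, and $\theta=0$ otherwise.}
\vspace{2mm}

Together with \cite{Lo}, this covers every finite $e$. It also covers homomorphisms out of a hook, through the isomorphism $\Hom(S^\mu,S^\la)\cong\Hom(S^{\la'},S^{\mu'})$ explained in \cite{Lo}.

For $p=0$ or $p>d/2$ the theorem becomes a short list of closed formulas (Corollary~\ref{CZero}), and all dimensions are at most $(d+3)/4$. For general $p$ we do not give a closed formula. In that case the problem contains the computation of the fixed points of Specht modules under two-part Young subgroups (Corollary~\ref{CYoung}), and the dimensions are not bounded by any polynomial in $d$ (Corollary~\ref{CGrowth}). Unbounded families of homomorphism spaces were already known \cite{Mu,Do,Ly2}.

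Section 2 fixes notation. In Section 3 we identify $P$ and $Q$ with the characters of certain quotients of a polynomial ring, using the Frobenius trace. Section 4 recalls Lyle's presentation of $S^\mu$ and applies it to tensor space. Section 5 describes the hook modules for $q=-1$, Section 6 proves the Main Theorem, and Section 7 contains examples.

\section{Preliminaries}

\subsection{Partitions and tableaux}
The node $(a,b)$ of a Young diagram has residue $b-a\in\Z/2\Z$. A standard tableau $\T$ has a residue sequence $\bi(\T)$, which lists the residues of the nodes containing $1,\dots,d$. Its degree $\deg\T$ \cite{BKW} is a sum of one contribution for each entry $r$. If $r$ occupies a node of residue $i$, the contribution is the number of addable $i$-nodes minus the number of removable $i$-nodes strictly below that node, in the shape formed by $1,\dots,r$. The tableau $\T^\mu$ is filled in order along successive rows, and
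\begin{equation}\label{EDegT}
\deg\T^\mu=\sum_i\fl{\mu_i/2}=(d-o)/2 .
\end{equation}
For a sequence $\om$, we write $\om(i,t)$ for the result of adding $t$ to $\om_i$ and subtracting $t$ from $\om_{i+1}$.

\subsection{Binomial coefficients}
Every pair $(a,0)$ is a James pair. For $b\ge1$, the pair $(a,b)$ is a James pair if and only if $p>0$ and the least power of $p$ exceeding $b$ divides $a+1$ \cite[\S22]{J}. At $q=-1$, the Gaussian binomial coefficient satisfies
\begin{equation}\label{ELucas}
\qbin{\alpha}{a}=\begin{cases}0&\text{if $\alpha$ is even and $a$ is odd,}\\
\binom{\fl{\alpha/2}}{\fl{a/2}}&\text{otherwise.}\end{cases}
\end{equation}

\section{Polarization}

Let $A=F[x_1,y_1,\dots,x_{r+1},y_{r+1}]$ and $v_i=(x_i,y_i)$. Let $A^\om$ be the space of polynomials homogeneous of degree $\om_i$ in each $v_i$; it is zero if some $\om_i<0$. The substitution $v_i\mapsto v_i+\tau v_{i+1}$ has the form $\sum_t\tau^tf_i^{(t)}$, and this defines \emph{polarization operators} $f_i^{(t)}\colon A^{\om(i,t)}\to A^\om$. We write $f_i=f_i^{(1)}$.

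For $\nu\in\Z^r$, let $C(\nu\,|\,m,s)$ be the quotient of $A^{(\nu,m)}$ by the images of
$$f_i^{(t)}\quad(1\le i<r,\ t\ge1)\qquad\text{and}\qquad f_r^{(t)}\quad(1\le t\le s).$$
Let $D(\nu\,|\,m,s)$ be its quotient by the image of the multiples of $x_{r+1}$, and put $C(\nu)=C(\nu_1,\dots,\nu_{r-1}\,|\,\nu_r,\nu_r)$. These spaces are graded by the total degree in the $y_i$. We write $\ch$ for the generating function of this \emph{$y$-degree}.

\begin{Theorem}\label{TPol}
For $s\ge0$ we have $\ch C(\nu\,|\,m,s)=P(\nu\,|\,m,s)$. If $m\ge s$, then $\ch D(\nu\,|\,m,s)=z^mQ(\nu\,|\,s)$.
\end{Theorem}

We need two lemmas. In both, $p>0$, $r\ge1$ and $\om=(\nu,m)$ with all $\nu_i\ge0$ and $m\ge1$.

Put $X_i=x_i^p$, $Y_i=y_i^p$ and $R_i=F[X_i,Y_i]$. The ring $F[x_i,y_i]$ is free over $R_i$ on the monomials $x_i^\alpha y_i^\beta$ with $\alpha,\beta<p$. The \emph{Frobenius trace} $\Tr_i$ takes the coefficient of $x_i^{p-1}y_i^{p-1}$, treating all other variables as constants. It kills the partial derivatives with respect to $x_i$ and $y_i$. If $w=(w',w'')$ does not involve $v_i$, then
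\begin{equation}\label{ETr}
\Tr_i\big(G(v_i+w)\big)=(\Tr_iG)(X_i+w'^{\,p},\,Y_i+w''^{\,p}),
\end{equation}
as one sees by taking $G=\rho\, x_i^\alpha y_i^\beta$ with $\rho\in R_i$ and $\alpha,\beta<p$. Let $v=(x,y)$ be a further pair of variables, and put $\Delta_i=x_iy-y_ix$.

Let $\Gamma^u$ be the span of the $x_1^\alpha y_1^\beta$ with $\alpha,\beta<p$ and $\alpha+\beta=u$. Let $A'$ be the polynomial ring in $v_2,\dots,v_{r+1}$. Define
$$\partial_i=x_i\frac{\partial}{\partial x_1}+y_i\frac{\partial}{\partial y_1}\quad(i\ge2),\qquad
K^u=(\Gamma^u\otimes A')\Big/\sum_{i\ge2}\partial_i(\Gamma^{u+1}\otimes A').$$
For $\eta=(\eta_2,\dots,\eta_{r+1})$ with non-negative entries, $K^u_\eta$ denotes the component of multidegree $\eta$.

\begin{Lemma}\label{LRow}
\begin{enumerate}
\item[(i)] The map $\Tr_1$ identifies $K^{2p-2}$ with $A'$.
\item[(ii)] Let $u=2p-2-j$ with $1\le j\le p-1$. Applying $G\mapsto\Tr_1(\Delta_1^jG)$ and then setting $v_2=\dots=v_{r+1}=v$ gives an isomorphism $K^u_\eta\to F[x,y]_{j+|\eta|}$.
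\item[(iii)] Let $0\le u\le p-2$. Then $K^u_\eta$ is spanned by the monomials $x_1^{u-b}y_1^b\prod_{i\ge2}y_i^{\eta_i}$ with $0\le b\le u-|\eta|$. If $r=1$ and $\eta=(m)$, these form a basis, and $K^u_m$ is also spanned by multiples of $x_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) holds because $\Gamma^{2p-1}=0$.

(ii) For $0\le j\le p-1$, the map $G\mapsto\Tr_1(\Delta_1^jG)$ is an isomorphism $\Gamma^{2p-2-j}\to F[x,y]_j$, since it sends $x_1^\alpha y_1^\beta$ to $\pm\binom{j}{p-1-\alpha}x^{p-1-\beta}y^{p-1-\alpha}$. As $\Tr_1$ kills derivatives,
$$\Tr_1(\Delta_1^j\,\partial_iG)=-j\,\Delta_i\Tr_1(\Delta_1^{j-1}G).$$
So $K^u$ is the part of $A'[x,y]/(\Delta_2,\dots,\Delta_{r+1})$ of degree $j$ in $v$. The relation $\Delta_i$ exchanges an $x$ and a $y$ between $v_i$ and $v$. Since $j\ge1$, such exchanges connect any two monomials with the same multidegree and the same $y$-degree. This proves (ii).

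(iii) Put $e_b=x_1^{u-b}y_1^b/((u-b)!\,b!)$ for $0\le b\le u$, and $e_{-1}=e_{u+1}=0$. The relations of $K^u$ are
$$e_b\,x_iG+e_{b-1}\,y_iG=0\qquad(0\le b\le u+1,\ G\in A').$$
They turn every monomial into zero or a multiple of some $e_b\prod y_i^{\eta_i}$. They turn this element in its turn into $\pm e_{b+|\eta|}\prod x_i^{\eta_i}$, or into zero if $b+|\eta|>u$. This proves both spanning statements. For $r=1$, the map
$$e\cdot G(x_2,y_2)\mapsto G(\partial/\partial y_1,-\partial/\partial x_1)\,e$$
kills the relations. It sends the elements $e_by_2^m$, $0\le b\le u-m$, to nonzero multiples of distinct monomials, so they are independent.
\end{proof}

Take $h,c_i,c,\bar\nu,L$ as in (R3), and write $R^{\bar\nu}$ for the component of $R_1\otimes\dots\otimes R_h$ of multidegree $\bar\nu$ in the $X_i,Y_i$. Define $\pi\colon A\to R_1\otimes\dots\otimes R_h\otimes F[x,y]$ by
$$\pi(G)=\Tr_1\cdots\Tr_h\big(\Delta_h^{p-1-c}\,G(v_1,\dots,v_h,v,\dots,v)\big).$$
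If $h=r$ and $c>0$, form $K^{c-1}$ from the two pairs $v_r,v_{r+1}$. Let $\pi_0$ be $\Tr_1\cdots\Tr_{r-1}$ followed by the $R_r$-linear projection $F[v_r,v_{r+1}]\to R_r\otimes K^{c-1}$, and put
$$U=R^{(\bar\nu_1,\dots,\bar\nu_{r-1},\bar\nu_r+1)}\otimes K^{c-1}_m .$$
In all other cases put $\pi_0=0$ and $U=0$. Note that $U\ne0$ forces $m<c$.

\begin{Lemma}\label{LFirst}
Let $I=\sum_if_iA$. If $\nu_i\not\equiv-1\pmod p$ for some $h<i\le r$, then $A^\om\subseteq I$. Otherwise $(\pi,\pi_0)$ induces an isomorphism
$$A^\om/(I\cap A^\om)\cong\big(R^{\bar\nu}\otimes F[x,y]_L\big)\oplus U .$$
\end{Lemma}

\begin{proof}
We have $\partial_2=f_1$, and $[f_i,\partial_l]=\delta_{i,l}\,\partial_{i+1}$ for $i,l\ge2$. Hence $I$ contains every $\partial_lA$, and the $f_i$ with $i\ge2$ act on $K^u$. All these operators are $R_1$-linear, so
$$A/I=\bigoplus_uR_1\otimes\Big(K^u\Big/\sum_{i\ge2}f_iK^u\Big).$$
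In degree $\nu_1$ only two values of $u$ can occur. They are $u=p-1+c_1$, with degree $\bar\nu_1$ in $R_1$, and $u=c_1-1$ (if $c_1>0$), with degree $\bar\nu_1+1$. For $r=1$ the claim now follows from Lemma~\ref{LRow}.

Let $r\ge2$ and $\eta=(\om_2,\dots,\om_{r+1})$. The summand $u=c_1-1$ contributes nothing. Indeed, by Lemma~\ref{LRow}(iii) we may assume $|\eta|\le p-2$, so that $\nu_r+1\neq 0$ in $F$. Then the identity
$$f_r(y_r^{\nu_r+1}y_{r+1}^{m-1})=(\nu_r+1)y_r^{\nu_r}y_{r+1}^m$$
puts the spanning monomials in the image of $f_r$.

It remains to consider $u=p-1+c_1$. If $c_1=p-1$, apply Lemma~\ref{LRow}(i) and induction on $r$. Otherwise $h=1$ and Lemma~\ref{LRow}(ii) identifies $K^u_\eta$ with $F[x,y]_L$. For $2\le i\le r$ with $\om_{i+1}\ge1$, Euler's identity shows that the map $f_i$ into $K^u_\eta$ becomes multiplication by $\nu_i+1$. If all these $\nu_i$ are congruent to $-1$, there are no further relations. If not, the largest $i$ with $\nu_i\not\equiv-1$ has $\om_{i+1}\ge1$, and $f_i$ is onto.
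\end{proof}

\begin{proof}[Proof of Theorem~\ref{TPol}]
We use induction along the recursion. Negative arguments give zero on both sides. In the situation of (R1) no relation involves $v_{r+1}$, and the formulas are immediate. So let $r,m,s\ge1$. Since $f_r^{(t)}$ contributes nothing for $t>m$, we may assume that $s\le m$.

Suppose first that $p>0$. If $\nu_i\not\equiv-1$ for some $h<i\le r$, then the largest such $i$ gives a pair $(\nu_i,\nu_{i+1})$ that is not a James pair. Both sides then vanish, by Lemma~\ref{LFirst}. Otherwise we use the isomorphism of that lemma and compute the images of the remaining $f_i^{(t)}$.

For $h<i\le r$ we have $\pi f_i^{(t)}=\binom{\nu_i+t}{t}\pi$ on $A^{\om(i,t)}$. For $1\le t\le\nu_{i+1}$, the map $\pi$ sends this space onto $R^{\bar\nu}\otimes F[x,y]_L$. These operators therefore kill everything if $(\nu_i,\nu_{i+1})$ is not a James pair, and nothing if it is.

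Let $i\le h$. Write $\bar f_i^{(u)}$ for the polarization operators in the pairs $(X_i,Y_i)$, where $X_{h+1}:=x^p$ and $Y_{h+1}:=y^p$. The element $\Delta_h$ is fixed by $v_h\mapsto v_h+\tau v$, and $\Tr_{i+1}$ is $R_{i+1}$-linear. So \eqref{ETr} gives
$$\pi f_i^{(t)}=\bar f_i^{(t/p)}\pi\quad\text{if }p\mid t,\qquad \pi f_i^{(t)}=0\quad\text{otherwise}.$$
The same holds for $\pi_0$ when $i<r$. If $U\ne0$, the relevant operators $f_r^{(t)}$ have $t\le m<p$; they equal $f_r^t/t!$ and give no new relations.

For $pu\le\om_{i+1}$, the map $\pi$ sends $A^{\om(i,pu)}$ onto the source of $\bar f_i^{(u)}$, and so does $\pi_0$ when $i<r$. The two maps are supported on complementary subspaces, namely those with $v_r$-exponents reducing modulo $p$ to total degree $p-1+c$ and $c-1$ respectively. If $i<h$ and the source of $\bar f_i^{(u)}$ is nonzero, then $pu\le\om_{i+1}$ holds automatically. For $i=h$, the values of $u$ that occur are $1,\dots,\bar s$. Thus the relations are imposed on the two summands separately, and they are the $\bar f_i^{(u)}$ with $i<h$, together with $\bar f_h^{(u)}$ for $u\le\bar s$ on the first summand.

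Now decompose
$$F[x,y]_L=\bigoplus_{b=0}^{p-1}x^{a(b)}y^b\,F[x^p,y^p]_{\fl{(L-b)/p}},$$
where $a(b)$ is the residue of $L-b$ modulo $p$ and the last subscript is the degree in $x^p,y^p$. The relations respect this decomposition. When the James conditions hold we obtain
$$C(\nu\,|\,m,s)\cong\bigoplus_{b=0}^{p-1}C\big(\bar\nu\,\big|\,\fl{\tfrac{L-b}p},\bar s\big)\ \oplus\ \Big(C(\bar\nu_1,\dots,\bar\nu_{r-1},\bar\nu_r+1)\otimes K_m^{c-1}\Big),$$
where the last term is present only if $h=r$ and $c>0$. Give $Y_i$ the $y$-degree $p$. Then $\pi$ lowers $y$-degree by $(p-1)(h-1)+c$, and $\pi_0$ lowers it by $(p-1)(r-1)$. Also $\ch K_m^{c-1}=z^m[c-1-m]$ by Lemma~\ref{LRow}(iii). This is (R3) for $P$.

The multiples of $x_{r+1}$ map onto $(R^{\bar\nu}\otimes xF[x,y]_{L-1})\oplus U$, again by Lemma~\ref{LRow}(iii). Only the monomial $y^L$ survives, so $D(\nu\,|\,m,s)\cong D(\bar\nu\,|\,\fl{L/p},\bar s)$. Since $\fl{L/p}\ge\bar s$, induction gives
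$$\ch D(\nu\,|\,m,s)=z^{(p-1)(h-1)+c+L}\,Q(\bar\nu\,|\,\bar s)\tw p=z^m\,Q(\nu\,|\,s).$$

Finally, if $p>|\nu|+m$, then $\bar\nu_i=-1$ and $c_i=\nu_i+1$ for all $i\le r$, and (R3) reduces to (R2). The graded components of $C$ and $D$ are cokernels of integer matrices, so their dimensions in characteristic $0$ equal those in every sufficiently large characteristic. This proves the case $p=0$.
\end{proof}

\section{Hecke algebras and Specht modules}

\subsection{A presentation}
Write $H=H_d$. It has generators $T_1,\dots,T_{d-1}$, subject to the braid relations and $(T_r-q)(T_r+1)=0$. Let $*$ be the anti-involution fixing each $T_r$. For a composition $\om$ of $d$, put $m_\om=\sum_{w\in\Si_\om}T_w$. The module $Hm_\om$ is induced from the character $T_r\mapsto q$ of the corresponding parabolic subalgebra.

For $1\le i<N$ and $1\le t\le\mu_{i+1}$, put $\gamma_{i,t}=\sum T_w$. The sum runs over the minimal length left coset representatives of $\Si_{\mu_i}\times\Si_t$ in the symmetric group on the $\mu_i+t$ letters that follow $\mu_1+\dots+\mu_{i-1}$. Lyle's form of the kernel intersection theorem \cite[Theorem 2.3]{Ly}, transferred to left modules by $*$, states that
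\begin{equation}\label{ELyle}
S^\mu\cong Hm_\mu\Big/\sum_{i,t}H\gamma_{i,t}m_\mu .
\end{equation}
Note that $\gamma_{i,t}m_\mu\in m_{\mu(i,t)}H$.

\subsection{The grading}\label{SSKLR}
Let $q=-1$. By \cite{BK}, $H$ is graded, with homogeneous generators $e(\bi)$ for $\bi\in(\Z/2\Z)^d$, $\sy_1,\dots,\sy_d$, and $\psi_re(\bi)$ for $1\le r<d$. We need only the following facts. The $e(\bi)$ are orthogonal idempotents. We have $\psi_r\sy_l=\sy_l\psi_r$ for $l\ne r,r+1$. If $i_r=i_{r+1}$, then $\psi_r$ commutes with $e(\bi)$, the element $\psi_re(\bi)$ has degree $-2$, and
$$\sy_{r+1}\psi_re(\bi)=(\psi_r\sy_r+1)e(\bi).$$

By \cite{BKW} and \cite[Theorem 6.23, Corollary 6.24]{KMR}, $S^\mu$ is a graded module, isomorphic to the universal graded Specht module used in \cite{Lo,Hu}. It has a basis $\{v^\T\}$ indexed by the standard $\mu$-tableaux, where $v^\T\in e(\bi(\T))S^\mu$ has degree $\deg\T$. The vector $v^{\T^\mu}$ generates $S^\mu$ and is killed by every $\sy_r$.

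\subsection{Tensor space}
Let $V$ have basis $x,y$, and let $W=V^{\otimes d}$ be the usual tensor space. It is a right $H$-module, with $T_r$ acting in positions $r,r+1$ by
$$xx\mapsto q\,xx,\quad yy\mapsto q\,yy,\quad xy\mapsto yx,\quad yx\mapsto q\,xy+(q-1)yx .$$
The span $W_k$ of the words containing $k$ letters $y$ is a submodule. It is isomorphic to $m_{(d-k,k)}H$ and is generated by $x^{d-k}y^k$.

Let $B=F\langle x,y\rangle/(yx-q\,xy)$, with homogeneous components $B^a$, and put $B^\om=B^{\om_1}\otimes\dots\otimes B^{\om_N}$. Define $f_i^{(t)}\colon B^{\om(i,t)}\to B^\om$ to act on factors $i,i+1$ by
\begin{equation}\label{EQPol}
x^\alpha y^\beta\otimes G\mapsto\sum_{a+b=t}\qbin\alpha a\qbin\beta b\,x^{\alpha-a}y^{\beta-b}\otimes x^ay^bG .
\end{equation}
For $q=1$ this is the operator of Section 3. Let $C_q(\mu)$ be the quotient of $B^\mu$ by the images of all $f_i^{(t)}$ with $t\ge1$.

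\begin{Proposition}\label{PTensor}
There is an isomorphism $W\otimes_HS^\mu\cong C_q(\mu)$ taking $W_k\otimes_HS^\mu$ to the component of $y$-degree $k$.
\end{Proposition}

\begin{proof}
The image of $T_1-q$ on $V\otimes V$ is spanned by $yx-q\,xy$, so $W\otimes_HHm_\om=B^\om$. By \eqref{ELyle}, $W\otimes_HS^\mu$ is the quotient of $B^\mu$ by the images of the maps $w\mapsto w\gamma_{i,t}\otimes m_\mu$. Such a map factors through $B^{\mu(i,t)}$, because $\gamma_{i,t}m_\mu\in m_{\mu(i,t)}H$. We may therefore evaluate it on a word whose $i$th block is $x^\alpha y^\beta$.

Each term of $\gamma_{i,t}$ moves $t$ chosen letters of this block to its end, preserving their order. Two letters cross at most once, so each crossing is applied to $xy$, with coefficient $1$, or to two equal letters, with coefficient $q$. Summing over the choices of $a$ letters $x$ and $b$ letters $y$ gives \eqref{EQPol}.
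\end{proof}

\section{Hook Specht modules for $q=-1$}

In this section and the next, $q=-1$ and $\la=(d-k,1^k)$ with $0\le k<d$. We first give a version of the familiar Koszul description of hook modules. For $q=-1$ the terms of the complex are two-part permutation modules; compare \cite{DG} in characteristic two.

Define $E$ on the tensor algebra of $V$ by $E(x)=0$, $E(y)=x$ and
\begin{equation}\label{EDer}
E(ww')=E(w)w'+(-1)^{\deg_xw}\,wE(w').
\end{equation}
On $V\otimes V$ it sends $xx,xy,yx,yy$ to $0,-xx,xx,xy+yx$. It follows that $E$ commutes with the action of $H$ on $W$, and that it descends to $B$ and to each $B^\om$. Identify a word with the exterior product of the positions of its letters $x$. Then $E$ becomes exterior multiplication by the sum of all $d$ positions, so the complex $(W_\bullet,E)$ is exact.

\begin{Proposition}\label{PHook}
The right $H$-module $(S^\la)^*$ is isomorphic to $W_{k+1}/EW_{k+2}$. Consequently, $\Hom_H(S^\mu,S^\la)$ is dual to the component of $y$-degree $k+1$ in $C_{-1}(\mu)/EC_{-1}(\mu)$.
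\end{Proposition}

\begin{proof}
By exactness, it suffices for the first claim to identify $(S^\la)^*$ with $\ker(E|_{W_k})$. This is clear for $k=0$, so let $k\ge1$ and $a=d-k$. Regard $S^\la$ as a right module through $*$.

The relations \eqref{ELyle} with $i\ge2$ say that $T_r$ acts on the generator as $-1=q$ for $a<r<d$. Imposing them gives $W_k$, with generator $x^ay^k$. The one remaining relation gives $S^\la\cong W_k/uH$, where
$$u=x^ay^k(1+T_a+T_aT_{a-1}+\dots+T_a\cdots T_1)=\sum_{b=0}^{a}x^byx^{a-b}y^{k-1}.$$

Give $W$ the bilinear form for which the words are orthogonal and $\langle w,w\rangle=(-1)^{\operatorname{inv}w}$, where $\operatorname{inv}w$ counts the pairs consisting of a $y$ followed later by an $x$. Each $T_r$ is self-adjoint, so $(S^\la)^*\cong(uH)^\perp$. Put $u'=x^{a+1}y^{k-1}$. For every word $w\in W_k$ we have
$$\langle w,u\rangle=(-1)^a\langle Ew,u'\rangle :$$
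both sides equal $(-1)^{a-b}$ for $w=x^byx^{a-b}y^{k-1}$, and both vanish on all other words. Since $u'$ generates $W_{k-1}$, it follows that $(uH)^\perp=\ker(E|_{W_k})$.

The second claim follows from $\Hom_H(S^\mu,S^\la)^*\cong(S^\la)^*\otimes_HS^\mu$, the right exactness of the tensor product, and Proposition~\ref{PTensor}.
\end{proof}

As in \cite{Lo}, the image of a generator is forced into the top degree of a weight space. The grouping of entries into pairs in the next proof is taken from \cite{Sp,Hu}.

\begin{Lemma}\label{LDeg}
Let $0\ne v\in e(\bi)S^\la$ be homogeneous and killed by every $\sy_r$. Let $g$ be the number of even $r<d$ with $i_r=i_{r+1}$. Then $v$ has degree
$$\delta=\fl{\tfrac{d+g-k}2}+\fl{\tfrac g2}+\theta,$$
where $\theta=1$ if $d$ is even and $g,k$ are odd, and $\theta=0$ otherwise.
\end{Lemma}

\begin{proof}
Let $\T$ be a standard $\la$-tableau with $\bi(\T)=\bi$. Each entry greater than $1$ lies in the arm ($\mathrm A$) or in the leg ($\mathrm L$). The entry $1$ and the leg entries contribute $0$ to $\deg\T$. An arm entry of residue $i$, preceded by $l$ leg entries, contributes $\delta_{i,0}+\delta_{i,l+1}-\delta_{i,l}$, with subscripts read modulo $2$.

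Group the entries into pairs $(2,3),(4,5),\dots$. Before each pair, the numbers of arm entries and of leg entries have a common parity $\kappa\in\{0,1\}$, and the next entry has residue $\kappa+1$. A pair of type $\mathrm{AA}$ or $\mathrm{LL}$ has unequal residues, preserves $\kappa$, and contributes $1$ or $0$ respectively. A pair of type $\mathrm{AL}$ or $\mathrm{LA}$ has equal residues, changes $\kappa$, and contributes $\kappa+1$ or $\kappa-1$ respectively. So there are $g$ mixed pairs, and together they contribute $g+\fl{g/2}-2j$, where $j$ is the number of pairs of type $\mathrm{LA}$.

If $d$ is even, the entry $d$ is unpaired, and it lies in the arm exactly when $k\equiv g\pmod2$. In that case it contributes $1+\theta$, and there are $(d-k-2-g)/2$ pairs of type $\mathrm{AA}$. In all other cases there are $(d-k-1-g)/2$ such pairs and there is no further contribution. Adding up gives $\deg\T=\delta-2j$. Hence all degrees in $e(\bi)S^\la$ lie between $\delta-2g$ and $\delta$.

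Let $r_1,\dots,r_g$ be the even indices with $i_r=i_{r+1}$. The relations in \S\ref{SSKLR} give
$$\sy_{r_g+1}\cdots\sy_{r_1+1}\,\psi_{r_1}\cdots\psi_{r_g}v=v .$$
So $\psi_{r_1}\cdots\psi_{r_g}v$ is a nonzero element of $e(\bi)S^\la$ of degree $\deg v-2g$. This forces $\deg v=\delta$.
\end{proof}

\section{Homomorphisms into $S^\la$}

Keep the notation $n,g,\nu,M,s$ of \eqref{EData}. By Proposition~\ref{PHook}, the dimension formula in the Main Theorem is a consequence of the following.

\begin{Theorem}\label{TQuot}
If $\mu$ is not admissible, then $C_{-1}(\mu)=0$. Otherwise
$$\ch\big(C_{-1}(\mu)/EC_{-1}(\mu)\big)=z^{g+1}P\big(\nu\,\big|\,\fl{\tfrac{M-1}2},s\big)\tw2+\eps\,z^{g+M}Q(\nu\,|\,s)\tw2 .$$
\end{Theorem}

We prove this by imposing first the relations $f_i^{(1)}$, then the higher ones, and finally $E$. From now on $X=x^2$ and $Y=y^2$. These are central in $B$, and $B$ is free over $R=F[X,Y]$ with basis $1,x,y,xy$. Let $R^a\subseteq B^{2a}$ be the part of degree $a$ in $X,Y$, and put $R^\nu=R^{\nu_1}\otimes\dots\otimes R^{\nu_n}$.

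For $\rho\in R$, let $\rho_{(u)}\in R\otimes R$ be the coefficient of $\tau^u$ in
$$\rho(X\otimes1+\tau\,1\otimes X,\ Y\otimes1+\tau\,1\otimes Y).$$
By \eqref{ELucas} and \eqref{EQPol}, on two adjacent factors we have
\begin{equation}\label{EF1}
\begin{aligned}
f^{(1)}(1\otimes G)&=0,& f^{(1)}(xy\otimes G)&=y\otimes xG+x\otimes yG,\\
f^{(1)}(x\otimes G)&=1\otimes xG,& f^{(1)}(y\otimes G)&=1\otimes yG,
\end{aligned}
\end{equation}
and, for $w\in\{1,x,y,xy\}$,
\begin{equation}\label{EFt}
\begin{aligned}
f^{(2u+1)}(\rho w\otimes G)&=\rho_{(u)}\,f^{(1)}(w\otimes G),\\
f^{(2u)}(\rho w\otimes G)&=\rho_{(u)}\,(w\otimes G)+\delta_{w,xy}\,\rho_{(u-1)}\,(1\otimes xyG).
\end{aligned}
\end{equation}
In particular $f^{(1)}$ is $R\otimes R$-linear. Let $I\subseteq B^\mu$ be the sum of the images of the $f_i^{(1)}$.

Define $\varpi\colon B^\mu\to R^\nu\otimes B^M$ as follows. For $i\le g$ we have $B^{\mu_i}=R^{\nu_i}xy\oplus R^{\nu_i+1}$, and on this factor $\varpi$ sends $\rho xy$ to $\rho$ and kills $R^{\nu_i+1}$. If $g=n$, then $n=N-1$ and $\varpi$ is the identity on the last factor. If $g=n-1$, then $\varpi$ acts on the remaining factors by
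\begin{equation}\label{EMerge}
\rho w\otimes G_{n+1}\otimes\dots\otimes G_N\mapsto\rho\otimes wG_{n+1}\cdots G_N\qquad(w\in V).
\end{equation}
The same formulas define $\varpi$ on each $B^{\mu(i,2u)}$.

\begin{Lemma}\label{LQFirst}
If $\mu_i$ is even for some $n<i<N$, then $I=B^\mu$. Otherwise $\varpi$ is surjective with kernel $I$.
\end{Lemma}

\begin{proof}
Let $i<N$. If $\mu_i$ is even, then by \eqref{EF1} the image of $f_i^{(1)}$ is spanned by the tensors whose $i$th factor lies in $R$. If $\mu_i$ is odd, it is spanned by the tensors with
\begin{equation}\label{EOdd}
\rho y\otimes xG+\rho x\otimes yG
\end{equation}
in factors $i,i+1$.

Under the first hypothesis there is an $i<N-1$ with $\mu_i$ odd and $\mu_{i+1}$ even. Then $I$ contains all tensors whose $(i+1)$st factor lies in $R$. Taking $G\in Rx$ and $G\in Ry$ in \eqref{EOdd} shows that it also contains those with this factor in $Rxy$. So $I=B^\mu$.

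In the other case, the relations with $i\le g$ account for the action of $\varpi$ on the first $g$ factors. It remains to treat \eqref{EMerge} when $\mu_n,\dots,\mu_{N-1}$ are odd. We use two facts, valid for $l\ge1$.
\begin{enumerate}
\item[(a)] Multiplication $V\otimes B^l\to B^{l+1}$ is onto, with kernel spanned by the elements $y\otimes xZ+x\otimes yZ$.
\item[(b)] Multiplication $R^a\otimes B^l\to B^{2a+l}$ is onto, with kernel spanned by the elements $X\rho\otimes YZ-Y\rho\otimes XZ$.
\end{enumerate}
Fact (a) is the presentation of $B$. For (b), split $B^l$ according to the basis $1,x,y,xy$. As $l\ge1$, the same two basis elements occur in $B^l$ and in $B^{2a+l}$. We are reduced to $R^a\otimes R^b\to R^{a+b}$, where monomials with the same image are connected by exchanges of an $X$ and a $Y$.

Put $a_i=(\mu_i-1)/2$ and $l_i=1+\mu_{i+1}+\dots+\mu_N$. We show by downward induction on $i$, for $n\le i<N$, that the analogue of \eqref{EMerge} identifies the quotient of $B^{\mu_i}\otimes\dots\otimes B^{\mu_N}$ by the images of $f_i^{(1)},\dots,f_{N-1}^{(1)}$ with $R^{a_i}\otimes B^{l_i}$. For $i=N-1$ this is (a).

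For $i<N-1$, we must impose \eqref{EOdd} on $R^{a_i}\otimes V\otimes R^{a_{i+1}}\otimes B^{l_{i+1}}$. The first factor plays no role. Taking $G=\rho'\in R$ gives the relations
$$y\otimes\rho'\otimes xZ+x\otimes\rho'\otimes yZ ,$$
so by (a) the last three factors become $R^{a_{i+1}}\otimes B^{l_{i+1}+1}$. Taking $G=\rho'xy$, we have $xG=X\rho'y$ and $yG=-Y\rho'x$, which gives the relations $X\rho'\otimes YZ-Y\rho'\otimes XZ$. By (b) the quotient is $B^{2a_{i+1}+l_{i+1}+1}=B^{l_i}$, as required.
\end{proof}

Let $\bar f_i^{(u)}$, for $1\le i\le n$, be the operator that sends $\rho\otimes G$ in factors $i,i+1$ to $\rho_{(u)}(1\otimes G)$. This is the polarization operator in the variables $X,Y$, with $B$ regarded as an $R$-module in the last factor.

\begin{Lemma}\label{LQHigher}
If $\mu$ is not admissible, then $C_{-1}(\mu)=0$. Otherwise $\varpi$ identifies $C_{-1}(\mu)$ with the quotient of $R^\nu\otimes B^M$ by the images of $\bar f_i^{(u)}$ for $i<n$, $u\ge1$, and of $\bar f_n^{(u)}$ for $1\le u\le s$. Under this identification, $E$ acts as $(-1)^g\,1\otimes E$.
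\end{Lemma}

\begin{proof}
By Lemma~\ref{LQFirst} we may assume that $\mu_i$ is odd for $n<i<N$. By \eqref{EF1} and \eqref{EFt}, the image of $f_i^{(2u+1)}$ lies in $I$, and so does the second term of $f_i^{(2u)}$. Therefore, on $B^{\mu(i,2u)}$,
$$\varpi f_i^{(2u)}=\begin{cases}\bar f_i^{(u)}\varpi&\text{if }i\le n,\\[2pt]
\dbinom{(\mu_i-1)/2+u}{u}\,\varpi&\text{if }n<i<N .\end{cases}$$
The second line holds because multiplication sends $\rho_{(u)}$ to $\binom{\deg\rho}{u}\rho$.

Here $u$ runs over $1\le u\le\fl{\mu_{i+1}/2}$. For such $u$, the map $\varpi$ sends $B^{\mu(i,2u)}$ onto the source of $\bar f_i^{(u)}$ in the first case, and onto $R^\nu\otimes B^M$ in the second. For $i<n$ the range of $u$ includes all $u\le\nu_{i+1}$, and for $i=n$ it is $1\le u\le s$. This proves the first two claims.

The operator $E$ on $B$ is $R$-linear, with $E(1)=E(x)=0$, $E(y)=x$ and $E(xy)=-X$. It maps each of the first $g$ factors into $R$, which $\varpi$ kills. Each factor in $Rxy$ contributes the sign $-1$ in \eqref{EDer}. Also by \eqref{EDer}, the multiplication map \eqref{EMerge} commutes with $E$. This proves the last claim.
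\end{proof}

\begin{proof}[Proof of Theorem~\ref{TQuot}]
Let $\mu$ be admissible. We have $EB=Rx\oplus RX$, so as $R$-modules
$$B/EB=Ry\oplus Rxy\oplus R/RX .$$
Note that $M\equiv d\pmod2$. If $M$ is odd, the component of degree $M$ is $R^{(M-1)/2}y$. If $M$ is even, it is $R^{M/2-1}xy\oplus FY^{M/2}$. The relations in Lemma~\ref{LQHigher} respect these summands. Hence $C_{-1}(\mu)/EC_{-1}(\mu)$ is $C(\nu\,|\,\fl{(M-1)/2},s)$ if $d$ is odd, and is the direct sum of this space with $D(\nu\,|\,M/2,s)$ if $d$ is even. Both spaces are formed in the variables $X,Y$.

The map $\varpi$ lowers $y$-degree by $g$, the variable $Y$ has $y$-degree $2$, and the generators $y$ and $xy$ have $y$-degree $1$. Since $M/2\ge s$, Theorem~\ref{TPol} gives the formula.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The formula for $\Phi_\mu$ follows from Proposition~\ref{PHook} and Theorem~\ref{TQuot}.

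The homomorphism space is spanned by homogeneous maps. Let $\varphi$ be a nonzero one, so that $\mu$ is admissible. Then $\varphi(v^{\T^\mu})$ is nonzero, lies in $e(\bi(\T^\mu))S^\la$, and is killed by every $\sy_r$. Two adjacent terms of $\bi(\T^\mu)$ are equal exactly when they are the last entry of a row of even length and the first entry of the next row. By admissibility these rows are the first $g$ rows, and they end at even positions. So Lemma~\ref{LDeg} applies with the same $g$. Subtracting \eqref{EDegT} from $\delta$ gives the degree of $\varphi$.
\end{proof}

\section{Examples}

\subsection{Characteristic zero}
Put $\rho_i=\fl{(\mu_i-1)/2}$ for $i\le N$ and $\rho_i=0$ for $i>N$. Let $\sigma=\big(z^{\rho_2}[\rho_1-\rho_2]\big)\tw2$.

\begin{Corollary}\label{CZero}
Let $e=2$, and let $p=0$ or $p>d/2$. Then $\Phi_\mu=0$ except in the following cases.
\begin{enumerate}
\item[(i)] $\mu=(d)$ with $d$ even. Then $\Phi_\mu=[d/2-1]\tw2+z^{d-1}$.
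\item[(ii)] $N\ge2$, all parts are even, and $\mu_3\le2$. Then $\Phi_\mu=z^{N-1}\sigma$.
\item[(iii)] $\mu_3\le2$, and $\mu$ consists of $a\ge0$ even parts, followed by one odd part, followed by $b-1\ge0$ parts equal to $1$. Then
$$\Phi_\mu=z^a\sigma\,\big([\fl{\tfrac{b-1}2}]\tw2+\eps z^{b-1}\big).$$
\item[(iv)] $\mu=(\mu_1,\mu_2,1^{N-2})$, where $\mu_1$ is odd, $2\mu_1\ge d$, $\mu_2\ge2$, and $\mu_2$ is odd if $N>2$. Then $\Phi_\mu=z^{2m}+z^{2m+2}+\dots+z^{\mu_1-1}$, where $m=\fl{(d-\mu_1)/2}$.
\end{enumerate}
In particular, all the homomorphism spaces have dimension at most $(d+3)/4$.
\end{Corollary}

\begin{proof}
We have $2|\nu|+M\le d$. So, as observed at the end of Section 3, rule (R2) applies under either hypothesis on $p$. Also, $\mu$ is admissible if and only if $\mu_i$ is odd and $\mu_{i+1}=1$ for all $n<i<N$. By (R1) and (R2), for a partition $\rho$ the polynomial $P(\rho)$ is $z^{\rho_2}[\rho_1-\rho_2]$ if $\rho_3=0$, and is zero otherwise.

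If $\mu_1,\dots,\mu_{N-1}$ are even, then $P(\nu\,|\,\fl{(M-1)/2},s)=P(\rho_1,\dots,\rho_N)$, and the term with $Q$ survives only for $N=1$. This gives (i), (ii), and (iii) with $b=1$. Otherwise $\mu_n$ is odd. If $\mu_{n+1}=1$, then $s=0$ and (R1) gives (iii). If $\mu_{n+1}\ge2$, then (R2) forces $n=1$ and gives (iv).

Coefficients greater than $1$ occur only in (iii). There they are at most $1+\min(\rho_1,(b-1)/2)$, and $2\rho_1+b\le d$.
\end{proof}

For $\mu=(c,2^a,1^b)$ with $c$ even and $b\ge1$ we have $s=0$, and in every characteristic
$$\Phi_\mu=z^{a+1}[c/2-1]\tw2\big([\fl{\tfrac{b-1}2}]\tw2+\eps z^{b-1}\big).$$
For odd $d$, the support of this polynomial is the range of hooks found in \cite{Hu}. For even $d$, it contains one value, $k=a+1$, beyond the range printed in the introduction of the arXiv version of \cite{Hu}. The smallest instance is the one-node Carter--Payne map $S^{(2,1,1)}\to S^{(3,1)}$.

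\subsection{Positive characteristic}
Take $\mu=(3,3)$, so that $g=0$, $\nu=(1)$, $M=4$ and $s=1$. For $p=2$, rule (R3) gives $P(1\,|\,1,1)=1+z+z^2$ and $Q(1\,|\,1)=z$. Hence $\Phi_\mu=1+z^2+z^4+z^5$, and the four maps have degrees $1,0,-1,-2$. For $p\ne2$ we get $\Phi_\mu=z^2$.

The polynomials $P(\rho)$ also have a meaning for symmetric groups in every characteristic. Write $\operatorname{Sp}(\rho)$ for the Specht module over $F$ in the sense of James. The case $j=0$ of the next result is the situation of \cite[Theorem 24.4]{J}.

\begin{Corollary}\label{CYoung}
Let $\rho=(\rho_1,\dots,\rho_N)$ be a partition of $l$, and let $0\le j\le l$. The space of fixed points of $\Si_{l-j}\times\Si_j$ on $\operatorname{Sp}(\rho)$ has dimension equal to the coefficient of $z^j$ in $P(\rho)$. This number also equals the coefficient of $z^{N-1+2j}$ in $\Phi_\mu$, for $\mu=(2\rho_1+2,\dots,2\rho_N+2)$.
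\end{Corollary}

\begin{proof}
Take $q=1$. Since $\operatorname{Sp}(\rho)=(S^\rho)^*$, the fixed point space is dual to $W_j\otimes_{F\Si_l}S^\rho$. Now apply Proposition~\ref{PTensor} and Theorem~\ref{TPol}. For the second claim, the Main Theorem gives $\Phi_\mu=z^{N-1}P(\rho)\tw2$ plus terms whose exponents have the other parity.
\end{proof}

\begin{Corollary}\label{CGrowth}
Let $e=2$ and fix $p>0$. As $\mu$ ranges over all partitions of $d$ and $\la$ over all hooks, $\dim\Hom_{H_d}(S^\mu,S^\la)$ is not bounded by any polynomial in $d$.
\end{Corollary}

\begin{proof}
Fix $j\ge2$. For a partition $\rho$ with $r$ parts, put
$$\rho^+=(p\rho_1+2p-2,\dots,p\rho_r+2p-2,(p-1)^j).$$
Apply (R3) to $P(\rho^+)$. Here $h=r+1$, $c=0$, $\bar\nu=(\rho,0)$, $\bar s=0$ and $L=j(p-1)$, and the James conditions hold. So by (R1),
$$P(\rho^+)=z^{(p-1)r}\,[j(p-1)]\,P(\rho)\tw p .$$
Start from the empty partition and apply this construction $\ell$ times. The result $\rho$ has $\ell j$ parts, and the coefficients of $P(\rho)$ sum to at least $j^\ell$. The parts of $\mu=(2\rho_i+2)_i$ are at most $3p^\ell$, so $d=|\mu|\le3\ell p^\ell j$. By Corollary~\ref{CYoung}, some hook $\la$ satisfies
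$$\dim\Hom_{H_d}(S^\mu,S^\la)\ge j^\ell/d\ge(3\ell p^\ell)^{-\ell}\,d^{\ell-1}.$$
As $\ell$ is arbitrary and $d\to\infty$ with $j$, the result follows.
\end{proof}

\end{document}
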